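\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ba}{{\bm\alpha}}
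\newcommand{\bt}{{\bm\vartheta}}
\newcommand{\vu}{\mathbf u}
\newcommand{\vx}{\mathbf x}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Uniform asymptotics for solvable $\cS$-unit equations]
{Uniform asymptotic formulas for solvable $\cS$-unit equations and linear recurrence sequences with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the number of linear equations with bounded coefficients which are solvable in a finitely generated multiplicative subgroup of a number field. The error term is best possible, and it depends on the group only through its rank. We also find the maximal order of the leading constant in terms of the rank. The same method counts linear recurrence sequences with a zero, uniformly in the characteristic polynomial. These results sharpen the upper bounds of A.~Ostafe, C.~Pomerance and I.~E.~Shparlinski~(2025).
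\end{abstract}

\maketitle

\section{Motivation and set-up}

The question of how often an $\cS$-unit equation is solvable has been studied in two forms. Shparlinski and Stewart~\cite{ShSt} fix the coefficients and vary the group, while Ostafe, Pomerance and Shparlinski~\cite{OPS} fix the group and vary the coefficients. We consider the second form, but we allow the group to change with the size of the coefficients.

Let $\K$ be a number field of degree $d$, and let $\omega_1,\ldots,\omega_d$ be a basis of its ring of integers $\Z_\K$. For a positive integer $H$ put
\[
\cA(H)=\{u_1\omega_1+\ldots+u_d\omega_d:~u_i\in\Z,\ |u_i|\le H\}.
\]
Given $k\ge2$ and a finitely generated group $\Gamma\subseteq\K^*$ of rank $r$, let $Z_k(\Gamma,H)$ count the vectors $\ba=(\alpha_1,\ldots,\alpha_k)\in\cA(H)^k$ for which
\begin{equation}\label{eq:main}
\alpha_1\vartheta_1+\ldots+\alpha_k\vartheta_k=0
\end{equation}
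holds with some $\vartheta_1,\ldots,\vartheta_k\in\Gamma$. By~\cite[Theorem~2.1]{OPS}, for fixed $\Gamma$,
\begin{equation}\label{eq:OPS1}
Z_k(\Gamma,H)\le H^{dk-1+o(1)}.
\end{equation}
We show in Theorem~\ref{thm:Asymp} that $Z_k(\Gamma,H)$ is asymptotic to a constant multiple of $H^{d(k-1)}$, uniformly over all groups of rank up to a small multiple of $\log H$. Theorems~\ref{thm:Sharp} and~\ref{thm:Const} then give the true size of the error term and the maximal size of the constant.

There is a parallel question for recurrences. For
\begin{equation}\label{eq:f}
f(X)=X^k-c_{k-1}X^{k-1}-\ldots-c_0\in\Z[X],\qquad c_0\ne0,
\end{equation}
we identify a sequence satisfying
\[
u(j+k)=c_{k-1}u(j+k-1)+\ldots+c_0u(j),\qquad j\ge1,
\]
with the vector $\vu=(u(1),\ldots,u(k))$. Let $Z_f(U)$ count the nonzero integer vectors $\vu\in[-U,U]^k$ whose sequence has a zero. For a fixed separable $f$, \cite[Theorem~2.3]{OPS} gives
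\begin{equation}\label{eq:OPS2}
U^{k-1}\le Z_f(U)\le U^{k-1+o(1)}.
\end{equation}
Theorem~\ref{thm:LRS} replaces this by an asymptotic formula whose error term does not depend on $f$.

The bounds~\eqref{eq:OPS1} and~\eqref{eq:OPS2} come from congruences. We use instead a theorem of Evertse, Schlickewei and Schmidt~\cite{ESS}, from which we deduce that the relevant solutions of all the equations~\eqref{eq:main} lie near a bounded number of centres, see Lemma~\ref{lem:Centres}. For a fixed group, a statement of this kind follows from work of Evertse~\cite{Ev} on points close to a group of finite rank; see also Shirandami~\cite{Shi} for related explicit results on recurrences.

We then count lattice points on a union of hyperplanes, as in Katznelson's count of singular matrices~\cite{Kat}. Over $\Q$, the optimal error term needs a second application of Lemma~\ref{lem:Centres}, this time to the intersections of the hyperplanes.

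\section{Main results}

Throughout, $\K$, its basis and $k\ge 2$ are fixed, and
\[
n=d(k-1).
\]
For $X\subseteq\K^k$ put $N(X,H)=\#(X\cap\cA(H)^k)$, and for a subspace $V\subseteq\K^k$ put
\[
\sigma(V)=\lim_{H\to\infty}N(V,H)H^{-d\dim V}.
\]
This is the volume of a section of a cube divided by the determinant of a lattice, see Section~\ref{sec:Lattice}. For $\bt\in\Theta=\{1\}\times\Gamma^{k-1}$, let $V_\bt$ be the hyperplane of those $\ba\in\K^k$ which satisfy~\eqref{eq:main}. We define
\[
\fS_k(\Gamma)=\sum_{\bt\in\Theta}\sigma(V_\bt).
\]

\begin{thm}\label{thm:Asymp}
There is a constant $C\ge2$, depending only on $k$, $\K$ and its basis, with the following property. For every finitely generated group $\Gamma\subseteq\K^*$ of rank $r$ and every $H\ge2$, we have $C^{-1}\le\fS_k(\Gamma)\le C^{r+1}$ and
\[
\left|Z_k(\Gamma,H)-\fS_k(\Gamma)H^{n}\right|\le C^{r+1}H^{n-1}\cdot
\begin{cases}
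1,& d\ge2,\\
\min\{(\log H)^r,H^{1/2}\},& d=1.
\end{cases}
\]
In particular, $Z_k(\Gamma,H)\le 2C^{r+1}H^{d(k-1)}$.
\end{thm}

The dependence on $H$ cannot be improved for any infinite group.

\begin{thm}\label{thm:Sharp}
Let $\Gamma\subseteq\K^*$ be a fixed finitely generated group of rank $r$.
\begin{itemize}
\item[(i)] If $d\ge2$, then, as $H\to\infty$,
\[
Z_k(\Gamma,H)=\fS_k(\Gamma)H^n+(\psi(H)+o(1))H^{n-1},
\]
where $\psi:\Z\to\R$ is a uniform limit of periodic functions and $\lim_{j\to\infty}\psi(j!)>0$.
\item[(ii)] If $d=1$ and $r\ge1$, then there is $c>0$ such that
\[
Z_k(\Gamma,H)\le\fS_k(\Gamma)H^{n}-cH^{n-1}(\log H)^r
\]
for all large $H$ when $k\ge3$, and for infinitely many $H$ when $k=2$.
\end{itemize}
\end{thm}

Next we determine how large the leading constant can be. To first order in the exponent, the answer does not depend on the field.

\begin{thm}\label{thm:Const}
Let $\Gamma$ run over the finitely generated subgroups of $\K^*$ of rank $r$. Then, as $r\to\infty$,
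\[
\sup_\Gamma\fS_k(\Gamma)=\exp\left(\left(\frac{k^2}{k-1}+o(1)\right)\frac{r^{1-1/k}}{(\log r)^{1/k}}\right).
\]
The same formula holds for $\max_\Gamma Z_k(\Gamma,H)/H^{n}$, uniformly for $H\ge C^{2r+2}$.
\end{thm}

The same function occurs in the lower bound of Evertse, Moree, Stewart and Tijdeman~\cite{EMST} for the number of solutions of a single equation. As in their work, and in that of Erd\H os, Stewart and Tijdeman~\cite{EST}, the extremal examples come from small primes.

\begin{rem}
By Theorem~\ref{thm:Asymp}, the relation $Z_k(\Gamma,H)\sim\fS_k(\Gamma)H^n$ holds uniformly for $r\le\log H/(3\log C)$. By Theorem~\ref{thm:Const} and the trivial bound $Z_k(\Gamma,H)\le(2H+1)^{dk}$, it fails for some groups as soon as $r\ge(\log H)^{k/(k-1)+\varepsilon}$ with a fixed $\varepsilon>0$. We do not settle the range in between.
\end{rem}

For recurrences, let $\fS_f$ be the sum of $\sigma(V)$ over the distinct hyperplanes $V$ among
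\[
V_j=\{\vu\in\Q^k:~u(j)=0\},\qquad j=1,2,\ldots.
\]

\begin{thm}\label{thm:LRS}
Let $f$ as in~\eqref{eq:f} be separable. Then $2^{k-1}\le\fS_f=O(1)$ and, for integers $U\ge2$,
\[
Z_f(U)=\fS_fU^{k-1}+O(U^{k-2}\log U),
\]
where the implied constants depend only on $k$. If $k\ge3$ and no ratio of distinct roots of $f$ is a root of unity, then the factor $\log U$ can be omitted.
\end{thm}

\begin{rem}
Separability cannot simply be dropped. For $f=(X-1)^2$ we count the sequences $u(j)=b(j-m)$ with integers $b\ne0$ and $m\ge1$, so $Z_f(U)$ has order $U\log U$.
\end{rem}

\section{Heights of solutions}\label{sec:Heights}

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. \emph{In Sections~\ref{sec:Heights} and~\ref{sec:Asymp}, every implied constant is at most $C_1^{r+1}$, where $C_1$ depends only on $k$, $\K$, its basis and, where it occurs, $\varepsilon$.} A product of boundedly many such constants is of the same type.

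For a nonzero algebraic vector $\vx$, let $h(\vx)$ be its absolute logarithmic projective height, with the maximum norm at every place. For a number $\xi$, put $h(\xi)=h(1,\xi)$. Thus $h(x_i/x_j)\le h(\vx)$ and $h(\xi\eta^{\pm1})\le h(\xi)+h(\eta)$. The height $h(V)$ of a subspace is the height of its vector of Pl\"ucker coordinates. We have $h(V)=h(V^\perp)$, where $V^\perp$ is taken with respect to the standard bilinear form. See~\cite{BoGu} for these facts.

The following is~\cite[Theorem~2.1]{ESS}.

\begin{lem}\label{lem:ESS}
Let $s\ge2$ and let $G\subseteq(\oQ^*)^s$ be a group of finite rank $\rho$. The points $(g_1z_1,\ldots,g_sz_s)$ with $\mathbf g\in G$, $\mathbf z\in(\oQ^*)^s$, $g_1z_1+\ldots+g_sz_s=1$ and
\[
h(1,\mathbf z)\le s^{-1}\exp\left(-(4s)^{3s}\right)(1+h(1,\mathbf g))
\]
lie in a union of at most $\exp((5s)^{3s}(\rho+1))$ proper linear subspaces of $\oQ^s$.
\end{lem}

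We call a vanishing sum \emph{minimal} if no nonempty proper subsum vanishes. The point of the next lemma is that a single set $\cE$ serves all coefficient vectors.

\begin{lem}\label{lem:Centres}
There is $\kappa\ge1$, depending only on $k$, such that for every group $\Gamma\subseteq\oQ^*$ of finite rank $r$ there is a set $\cE\subseteq\oQ^*$, with $1\in\cE$ and $\#\cE\le\kappa^{r+1}$, which has the following property. If
\[
\alpha_1\vartheta_1+\ldots+\alpha_m\vartheta_m=0,\qquad 2\le m\le k,\quad \alpha_i\in\oQ^*,\quad\vartheta_i\in\Gamma,
\]
is a minimal vanishing sum, then for all $i,j$ there is $\xi\in\cE$ with
\[
h(\xi\vartheta_i/\vartheta_j)\le\kappa h(\ba).
\]
\end{lem}

\begin{proof}
Fix $m$ and put
\[
\kappa_0=k\exp\left((4k)^{3k}\right),\qquad B=\exp\left((5k)^{3k}(kr+2)\right).
\]
To a sum as above we attach the point $\vx=(\alpha_1\vartheta_1,\ldots,\alpha_m\vartheta_m)$. Let $Y$ be a subspace of the hyperplane $x_1+\ldots+x_m=0$ in $\oQ^m$. We show by induction on $\dim Y$ that some set $\cE_Y$ of at most $k^2(2^{k+1}B)^{\dim Y}$ elements has the required property, with $k\kappa_0$ in place of $\kappa$, for all minimal sums with $\vx\in Y$. The lemma follows on taking $Y$ to be the whole hyperplane and forming the union over $m$.

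We may assume that $Y$ contains the point of some minimal sum, since otherwise the empty set will do. This covers $Y=\{0\}$. In particular, no coordinate vanishes identically on $Y$.

Call $J\subseteq\{1,\ldots,m\}$ a \emph{circuit} if the functions $x_j$, $j\in J$, are linearly dependent on $Y$ and $J$ is minimal with this property. Then $\#J\ge2$, and we fix a relation $\sum_{j\in J}b_{J,j}x_j=0$ on $Y$ with all $b_{J,j}\ne0$. We claim that
\begin{equation}\label{eq:circuit}
h\left((b_{J,j}\vartheta_j)_{j\in J}\right)\le\kappa_0h(\ba),
\end{equation}
unless $\vx$ lies in one of at most $B$ proper subspaces of $Y$, which depend only on $\Gamma$, $Y$ and $J$.

To see this, relabel $J$ as $\{0,\ldots,s\}$ and write $b_j=b_{J,j}$. If $s=1$, then $b_1\vartheta_1/(b_0\vartheta_0)=-\alpha_0/\alpha_1$ and~\eqref{eq:circuit} holds. If $s\ge2$, put
\[
g_j=-\frac{b_j\vartheta_j}{b_0\vartheta_0},\qquad z_j=\frac{\alpha_j}{\alpha_0},\qquad j=1,\ldots,s.
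\]
Then $\sum g_jz_j=1$, and $\mathbf g$ lies in the group generated by $\Gamma^s$ and $(-b_j/b_0)_{j=1}^s$, whose rank is at most $kr+1$. If~\eqref{eq:circuit} fails, then $h(1,\mathbf g)>\kappa_0h(1,\mathbf z)$. By Lemma~\ref{lem:ESS}, the vector $(b_1x_1,\ldots,b_sx_s)$, being proportional to $(g_1z_1,\ldots,g_sz_s)$, then lies in one of at most $B$ proper subspaces of $\oQ^s$. By the minimality of $J$, the linear map $Y\to\oQ^s$ given by this vector is surjective. So the preimages of these subspaces are proper, which proves the claim.

Now join two indices if they belong to a common circuit. The resulting graph is connected. Indeed, every linear relation on $Y$ is a linear combination of circuit relations, since its support can be shortened by subtracting a multiple of one. Applying this to $x_1+\ldots+x_m=0$, we see that $\sum_{i\in I}x_i=0$ on $Y$ for each connected component $I$. As $Y$ contains the point of a minimal sum, there is only one component.

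For each pair $i,j$, fix a path from $i$ to $j$ of length less than $k$, and a circuit for each of its edges. Suppose that~\eqref{eq:circuit} holds for all circuits. Multiplying the corresponding ratios along the path gives
\[
h(\xi_{ij}\vartheta_i/\vartheta_j)\le k\kappa_0h(\ba),
\]
where $\xi_{ij}$ is a fixed product of ratios of the numbers $b_{J,l}$. All other points $\vx$ lie in at most $2^kB$ proper subspaces $Y'$ of $Y$. We let $\cE_Y$ consist of the $\xi_{ij}$ and of the elements of the sets $\cE_{Y'}$. This set has the stated size, and the induction is complete.
\end{proof}

For a finitely generated group $\Gamma\subseteq\K^*$ we fix such a set $\cE$ and put
\[
\Gamma(R)=\{\gamma\in\Gamma:~h(\xi\gamma)\le R\text{ for some }\xi\in\cE\}.
\]
Since $1\in\cE$, this set contains all elements of $\Gamma$ of height at most $R$.

\begin{lem}\label{lem:Ball}
For $R\ge1$ and $\varepsilon>0$ we have $\#\Gamma(R)\ll\min\{R^r,e^{\varepsilon R}\}$.
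\end{lem}

\begin{proof}
Two elements with the same $\xi$ have a ratio of height at most $2R$. So it suffices to count $\gamma\in\Gamma$ with $h(\gamma)\le2R$.

Let $\Gamma_0=\Gamma\cap\Z_\K^*$ have rank $r_0<d$, and put $s=r-r_0$. The valuations $\ord_\fp$ span the dual of $(\Gamma/\Gamma_0)\otimes\Q$. Hence there are prime ideals $\fp_1,\ldots,\fp_s$ such that the map
\begin{equation}\label{eq:ord}
\Gamma\to\Z^s,\qquad\gamma\mapsto(\ord_{\fp_1}\gamma,\ldots,\ord_{\fp_s}\gamma),
\end{equation}
has kernel $\Gamma_0$. As $\sum_\fp|\ord_\fp\gamma|\log\Nm\fp\le2dh(\gamma)$, the image of our $\gamma$ has $\ell^1$-norm at most $6dR$. The number of such integer vectors is at most $(13dR)^s$, and also at most
\[
e^{\varepsilon R/2}\Bigl(\sum_{j\in\Z}e^{-\varepsilon|j|/(12d)}\Bigr)^s\ll e^{\varepsilon R/2}.
\]
Two of our elements with the same image differ by an element of $\Gamma_0$ of height at most $4R$. There are $O(R^{r_0})$ of these, because their logarithmic embeddings are points of the unit lattice of $\K$ lying in an $r_0$-dimensional ball of radius at most $8dR$. Multiplying the two counts gives the result.
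\end{proof}

In particular, there are $O(e^{R/2})$ vectors $\bt\in\Theta$ with $h(\bt)\le R$. Therefore
\begin{equation}\label{eq:tail}
\sum_{\bt\in\Theta,\ h(\bt)\ge R}e^{-h(\bt)}\ll e^{-R/2},\qquad R\ge0.
\end{equation}

\section{Lattice points on subspaces}\label{sec:Lattice}

In this section the implied constants depend only on $k$, $\K$ and its basis. The basis identifies $\Z_\K^k$ with $\Z^{dk}$, and $\cA(H)^k$ with the set of integer points of $H\cB$, where $\cB=[-1,1]^{dk}$.

Let $V\subseteq\K^k$ be a subspace of dimension $m\ge1$. Then $\Lambda=V\cap\Z_\K^k$ is a lattice of rank $\ell=dm$. Let $V_\R$ be its real span, and let $1\le\mu_1\le\ldots\le\mu_\ell$ be its successive minima for the maximum norm. By Minkowski's second theorem and a theorem of Schmidt~\cite[Theorem~1]{Sch},
\begin{equation}\label{eq:det}
\mu_1\cdots\mu_\ell\asymp\det\Lambda\asymp e^{dh(V)}.
\end{equation}

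The lattice $\Lambda$ has a basis whose $i$th vector has norm $O(\mu_i)$, see~\cite[Chapter~V]{Cas}. By~\eqref{eq:det} and Hadamard's inequality, the $i$th coordinate of a point of $V_\R\cap H\cB$ in this basis is $O(H/\mu_i)$. By Davenport's lemma~\cite{Dav}, the number of integer points in a convex body differs from its volume by at most the sum of the volumes of its projections to the proper coordinate subspaces, the zero subspace contributing $1$. Hence
\begin{equation}\label{eq:Dav}
N(V,H)=\sigma(V)H^\ell+O\Bigl(\sum_{j=0}^{\ell-1}\frac{H^j}{\mu_1\cdots\mu_j}\Bigr),
\end{equation}
where
\begin{equation}\label{eq:sigma}
\sigma(V)=\frac{\operatorname{vol}(V_\R\cap\cB)}{\det\Lambda}\asymp e^{-dh(V)}.
\end{equation}

\begin{lem}\label{lem:Count}
For $H\ge1$ we have
\[
N(V,H)=\sigma(V)H^{dm}+O\left(H^{dm-1}e^{-(d-1)h(V)}+H^{d(m-1)}\right).
\]
\end{lem}

\begin{proof}
Any $\ell-d+1$ vectors of $\Lambda$ which are independent over $\Q$ span $V$ over $\K$. Their products with $\omega_1,\ldots,\omega_d$ then span $V$ over $\Q$. So $\mu_\ell\ll\mu_{\ell-d+1}$, and~\eqref{eq:det} gives $\mu_\ell\ll e^{h(V)}$.

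The terms of~\eqref{eq:Dav} with $j\le\ell-d$ are at most $H^{\ell-d}$. For $1\le t<d$, the term with $j=\ell-t$ is
\[
\ll H^{\ell-t}\mu_\ell^te^{-dh(V)}\ll H^{\ell-d}\left(He^{-h(V)}\right)^{d-t}\le H^{\ell-d}+H^{\ell-1}e^{-(d-1)h(V)},
\]
as required.
\end{proof}

In the rest of this section $\K=\Q$ and $k\ge3$. For each hyperplane $V\subseteq\Q^k$, fix independent vectors attaining $\mu_1,\ldots,\mu_{k-1}$, and let $V^\flat$ be the span of the first $k-2$ of them.

\begin{lem}\label{lem:Union}
Let $\cV$ be a finite set of hyperplanes in $\Q^k$. Let $\cW$ be the set of all subspaces $V^\flat$ and $V\cap V'$ with $V,V'\in\cV$, $V\ne V'$. For $W\in\cW$, let $\nu(W)$ be the number of $V\in\cV$ containing $W$. Then
\begin{multline*}
N\Bigl(\bigcup_{V\in\cV}V,H\Bigr)-H^{k-1}\sum_{V\in\cV}\sigma(V)\\
\ll H^{k-2}\sum_{W\in\cW}\nu(W)e^{-h(W)}+(\#\cV)^3H^{k-3}.
\end{multline*}
\end{lem}

\begin{proof}
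The successive minima of $V^\flat\cap\Z^k$ are $\mu_1,\ldots,\mu_{k-2}$. So~\eqref{eq:det} and~\eqref{eq:Dav} give
\[
N(V,H)=\sigma(V)H^{k-1}+O\bigl(H^{k-2}e^{-h(V^\flat)}+H^{k-3}\bigr).
\]
A point of $V$ which lies on a second hyperplane of $\cV$ belongs to some $W\in\cW$ with $W\subseteq V$. Hence
\[
0\le\sum_{V\in\cV}N(V,H)-N\Bigl(\bigcup_{V\in\cV}V,H\Bigr)\le\sum_{W\in\cW}\nu(W)N(W,H).
\]
It remains to note that $\#\cW\le(\#\cV)^2$ and that, by Lemma~\ref{lem:Count},
\begin{equation}\label{eq:NW}
N(W,H)\ll H^{k-2}e^{-h(W)}+H^{k-3}
\end{equation}
for every $W\in\cW$.
\end{proof}

The following one-sided estimate is needed only for Theorem~\ref{thm:Sharp}.

\begin{lem}\label{lem:Brunn}
For every hyperplane $V\subseteq\Q^k$ and $H\ge1$,
\[
N(V\setminus V^\flat,H)\le\sigma(V)H^{k-1}+O\left(H^{k-2}e^{-h(V)/2}\right).
\]
\end{lem}

\begin{proof}
Integer points of $V\setminus V^\flat$ have norm at least $\mu_{k-1}$, so we may assume that $\mu_{k-1}\le H$. The lattice $\Lambda^\flat=V^\flat\cap\Z^k$ has a fundamental parallelepiped inside $\rho\cB$, where, by~\eqref{eq:det},
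\[
\rho\ll\mu_{k-2}\ll\min\{H,e^{h(V)/2}\}.
\]
The lattice $\Lambda$ is a union of translates of $\Lambda^\flat$ at signed distances $j\Delta$, $j\in\Z$, from $V^\flat_\R$, where $\Delta=\det\Lambda/\det\Lambda^\flat$. Let $A(t)$ be the volume of the section of $V_\R\cap(H+\rho)\cB$ parallel to $V_\R^\flat$ at signed distance $t$. Attaching the parallelepiped to each lattice point shows that the $j$th translate has at most $A(j\Delta)/\det\Lambda^\flat$ points in $H\cB$.

By symmetry and the Brunn--Minkowski inequality, $A(t)$ is even and is nonincreasing for $t\ge0$. Therefore
\[
N(V\setminus V^\flat,H)\le\sum_{j\ne0}\frac{A(j\Delta)}{\det\Lambda^\flat}\le\frac1{\det\Lambda}\int_\R A(t)\,dt=\sigma(V)(H+\rho)^{k-1}.
\]
The bounds on $\rho$ and~\eqref{eq:sigma} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:Asymp}}\label{sec:Asymp}

Since $h(V_\bt)=h(\bt)$, the upper bound on $\fS_k(\Gamma)$ follows from~\eqref{eq:tail} and~\eqref{eq:sigma}. The lower bound comes from the term $\bt=(1,\ldots,1)$.

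Put $R_0=C_0\log H$, where $C_0\ge4$ is independent of $\Gamma$ and so large that $\kappa h(\ba)\le R_0$ for all nonzero $\ba\in\cA(H)^k$ and all $H\ge2$. Let
\[
\cT=\{1\}\times\Gamma(R_0)^{k-1}.
\]
This set contains every $\bt\in\Theta$ with $h(\bt)\le R_0$. So Lemma~\ref{lem:Ball} and~\eqref{eq:tail} give
\begin{equation}\label{eq:T}
\#\cT\ll H^{1/4},\qquad\sum_{\bt\in\cT}\sigma(V_\bt)=\fS_k(\Gamma)+O(H^{-2}).
\end{equation}

Suppose that~\eqref{eq:main} holds with $\ba\in\cA(H)^k$. Partition its nonzero terms into minimal vanishing sums. In each of them, divide all the $\vartheta_i$ by the one with the least index. If $\alpha_i=0$, replace $\vartheta_i$ by $1$. This produces another solution, which lies in $\cT$ by Lemma~\ref{lem:Centres}. We thus have the exact identity
\begin{equation}\label{eq:cover}
Z_k(\Gamma,H)=N\Bigl(\bigcup_{\bt\in\cT}V_\bt,H\Bigr),
\end{equation}
in which the hyperplanes $V_\bt$ are pairwise distinct.

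Assume first that $d\ge2$. Two distinct hyperplanes share $O(H^{n-d})$ points of $\cA(H)^k$. Hence, by~\eqref{eq:T} and~\eqref{eq:cover},
\begin{multline}\label{eq:d2}
Z_k(\Gamma,H)-\fS_k(\Gamma)H^n\\
=\sum_{\bt\in\cT}\left(N(V_\bt,H)-\sigma(V_\bt)H^n\right)+O(H^{n-3/2}).
\end{multline}
By Lemma~\ref{lem:Count},
\begin{equation}\label{eq:term}
N(V_\bt,H)-\sigma(V_\bt)H^n\ll H^{n-1}e^{-h(\bt)}+H^{n-2}.
\end{equation}
Summing with the help of~\eqref{eq:tail} and~\eqref{eq:T}, we get the error term $O(H^{n-1})$.

Now let $d=1$. By Lemma~\ref{lem:Ball}, it suffices to prove that
\begin{equation}\label{eq:d1}
Z_k(\Gamma,H)-\fS_k(\Gamma)H^{k-1}\ll H^{k-2}\,\#\Gamma(R_0).
\end{equation}
For $k=2$ this is immediate: the $\#\Gamma(R_0)$ lines $V_\bt$ meet only at the origin, and $N(V_\bt,H)=\sigma(V_\bt)H+O(1)$.

For $k\ge3$ we apply Lemma~\ref{lem:Union} to $\cV=\{V_\bt:~\bt\in\cT\}$. Let $W\in\cW$. The vectors $\bt\in\cT$ with $W\subseteq V_\bt$ lie on the affine line $W^\perp\cap\{x_1=1\}$, on which some coordinate is injective. Thus $\nu(W)\le\#\Gamma(R_0)$. In view of~\eqref{eq:T} and~\eqref{eq:cover}, the bound~\eqref{eq:d1} follows once we show that
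\begin{equation}\label{eq:sumW}
\sum_{W\in\cW}e^{-h(W)}\ll1.
\end{equation}

Let $R\ge1$ and let $W\in\cW$ have height at most $R$. The plane $W^\perp$ contains a vector of $\cT$, so no coordinate vanishes identically on it. Call indices $i$ and $j$ equivalent if $x_i$ and $x_j$ are proportional on $W^\perp$, that is, if the Pl\"ucker coordinate $p_{ij}$ of $W^\perp$ is zero. There are at least two classes. Every $\bt\in\cT\cap W^\perp$ satisfies
\[
p_{jl}\vartheta_i+p_{li}\vartheta_j+p_{ij}\vartheta_l=0.
\]
Suppose that $i\ne j$ and that $l$ is equivalent to neither. Then the nonzero terms here form a minimal vanishing sum, which involves $\vartheta_i$ and $\vartheta_j$ and has a coefficient vector of height at most $R$. By Lemma~\ref{lem:Centres},
\begin{equation}\label{eq:ratio}
\vartheta_i/\vartheta_j\in\Gamma(\kappa R).
\end{equation}

If there are at least three classes, then~\eqref{eq:ratio} holds for all $i,j$. So $\cT\cap W^\perp\subseteq\Gamma(\kappa R)^k$. By the definition of $\cW$, the subspace $W$ is determined by one or two vectors of this set.

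If there are exactly two classes, then~\eqref{eq:ratio} holds within each class. In this case $W^\perp$ is spanned by the restrictions of $\bt$ to the two classes, extended by zeros. So $W$ is determined by the classes and the ratios within them.

Altogether, the number of $W\in\cW$ with $h(W)\le R$ is
\[
\ll(\#\Gamma(\kappa R))^{2k}\ll e^{R/2},
\]
by Lemma~\ref{lem:Ball}. This gives~\eqref{eq:sumW}, and the theorem follows.

\section{Proof of Theorem~\ref{thm:Sharp}}

We keep the notation of Section~\ref{sec:Asymp}, but the implied constants may now depend on $\Gamma$.

Let $d\ge2$. The section of $\cB$ by the real span of $V_\bt$ is a rational polytope of dimension $n$. By Ehrhart's theorem,
\[
N(V_\bt,H)=\sigma(V_\bt)H^n+\psi_\bt(H)H^{n-1}+O_\bt(H^{n-2})
\]
with a periodic function $\psi_\bt$. For a lattice polytope, the second coefficient of the Ehrhart polynomial is half the sum of the relative volumes of the facets; see~\cite[Chapters~3 and~5]{BeRo} for both results. Some integer dilate of our polytope is a lattice polytope, so $\psi_\bt(0)>0$.

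Letting $H\to\infty$ along a residue class in~\eqref{eq:term}, we find that $\psi_\bt(H)\ll e^{-h(\bt)}$ uniformly. Hence the series $\psi=\sum_{\bt\in\Theta}\psi_\bt$ converges uniformly, and $\psi(j!)\to\psi(0)>0$.

Fix $R$. In~\eqref{eq:d2}, use Ehrhart's formula for the finitely many $\bt$ with $h(\bt)\le R$, and use~\eqref{eq:term} and~\eqref{eq:tail} for the others. This gives
\[
Z_k(\Gamma,H)-\fS_k(\Gamma)H^n=\left(\psi(H)+O(e^{-R/2})+o(1)\right)H^{n-1}.
\]
As $R$ is arbitrary, (i) follows.

Next let $d=1$, $r\ge1$ and $k=2$. With the integers $q_\gamma=e^{h(\gamma)}$ we have
\[
Z_2(\Gamma,H)=1+2\sum_{\gamma\in\Gamma}\lfloor H/q_\gamma\rfloor=\fS_2(\Gamma)H+1-2\sum_{\gamma\in\Gamma}\{H/q_\gamma\}.
\]
For large $X$ there are $\gg(\log X)^r$ elements $\gamma$ with $2\le q_\gamma\le X^{1/2}$. For each of them, the mean of the fractional part $\{H/q_\gamma\}$ over $X<H\le2X$ is at least $1/5$. So some $H$ in this range satisfies the inequality in (ii).

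Finally, let $d=1$, $r\ge1$ and $k\ge3$. Let $\cT_0\subseteq\cT$ consist of the vectors $(1,\ldots,1,s/t)$, where $s/t\in\Gamma$ and $s,t$ are coprime positive integers with
\[
kt\le s\le H^{1/k}.
\]
For large $H$ we have $\#\cT_0\asymp(\log H)^r$. For the lower bound, take the elements $\gamma\ge1$ of $\Gamma$ of height at most $(\log H)/(2k)$, and multiply them by a fixed element of $\Gamma$ exceeding $k$.

For $\bt\in\cT_0$, equation~\eqref{eq:main} reads
\[
t(\alpha_1+\ldots+\alpha_{k-1})+s\alpha_k=0.
\]
Since $s\ge kt$, the condition $|\alpha_k|\le H$ follows from the same condition on the other coordinates. So $N(V_\bt,H)$ counts the integer vectors in $[-H,H]^{k-1}$ whose sum is divisible by $s$. A nontrivial additive character modulo $s$ has a sum of modulus at most $s$ over any interval, whence
\[
N(V_\bt,H)=\frac{(2H+1)^{k-1}}s+O(s^{k-1}).
\]
In particular $\sigma(V_\bt)=2^{k-1}/s$. The sum of $1/s$ over $\cT_0$ is bounded by~\eqref{eq:tail}, and the sum of $s^{k-1}$ is $O(H)$. Therefore
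\begin{equation}\label{eq:T0}
\sum_{\bt\in\cT_0}N(V_\bt,H)=H^{k-1}\sum_{\bt\in\cT_0}\sigma(V_\bt)+O(H^{k-2}).
\end{equation}

All these hyperplanes contain the subspace
\[
W_0=\{\ba\in\Q^k:~\alpha_1+\ldots+\alpha_{k-1}=\alpha_k=0\},
\]
and $N(W_0,H)\asymp H^{k-2}$. By~\eqref{eq:cover},
\begin{align*}
Z_k(\Gamma,H)\le{}&N(W_0,H)+\sum_{\bt\in\cT_0}\left(N(V_\bt,H)-N(W_0,H)\right)\\
&+\sum_{W\in\cW}N(W,H)+\sum_{\bt\in\cT\setminus\cT_0}N(V_\bt\setminus V_\bt^\flat,H).
\end{align*}
The sum over $\cW$ is $O(H^{k-2})$ by~\eqref{eq:NW}, \eqref{eq:T} and~\eqref{eq:sumW}. We apply Lemma~\ref{lem:Brunn} and~\eqref{eq:tail} to the last sum. Together with~\eqref{eq:T0}, this yields
\[
Z_k(\Gamma,H)\le\fS_k(\Gamma)H^{k-1}-\#\cT_0\cdot N(W_0,H)+O(H^{k-2}),
\]
which proves (ii).

\section{Proof of Theorem~\ref{thm:Const}}

For $H\ge C^{2r+2}$, Theorem~\ref{thm:Asymp} gives $|Z_k(\Gamma,H)/H^n-\fS_k(\Gamma)|\le1$. So only the first statement needs proof. In this section the implied constants do not depend on $\Gamma$ or $r$. By~\eqref{eq:sigma},
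\[
\fS_k(\Gamma)\asymp\sum_{\bt\in\Theta}e^{-dh(\bt)}.
\]
We recall that, if $(\vx)$ is the fractional ideal generated by the coordinates of a nonzero $\vx\in\K^k$, then
\begin{equation}\label{eq:height}
e^{dh(\vx)}=\frac1{\Nm(\vx)}\prod_{\tau:\K\hookrightarrow\mathbb C}\max_i|\tau(x_i)|.
\end{equation}

List the prime ideals $\fq_1,\fq_2,\ldots$ of $\Z_\K$ in order of nondecreasing norm, and put
\[
P_r(a)=\prod_{j\le r}\left(1-(\Nm\fq_j)^{-a}\right)^{-1},\qquad L=\frac k{k-1}\cdot\frac{r^{1-1/k}}{(\log r)^{1/k}}.
\]
The prime ideal theorem gives $\Nm\fq_j\sim j\log j$. Hence
\begin{equation}\label{eq:P}
\log P_r(a)\sim L\qquad\text{if }a=1/k+o(1/\log r).
\end{equation}
We have to show that $\log\sup_\Gamma\fS_k(\Gamma)\sim kL$.

For the upper bound we use Rankin's method. Let $\fp_1,\ldots,\fp_s$, $s\le r$, be as in~\eqref{eq:ord}. For $\bt\in\Theta$, let $\fb_i$ be the part of the integral ideal $\vartheta_i(\bt)^{-1}$ which is composed of these primes. By~\eqref{eq:height}, $\Nm\fb_i\le e^{dh(\bt)}$ for every $i$.

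The tuple $(\fb_1,\ldots,\fb_k)$ determines each $\vartheta_i$ up to a unit. So it arises from $O((R+1)^{dk})$ vectors $\bt$ of height at most $R$. For $0<\delta<1$, the sum of $e^{-dh(\bt)}$ over the $\bt$ with a given tuple is thus at most
\[
\prod_{i=1}^k(\Nm\fb_i)^{-(1-\delta)/k}\sum_\bt e^{-\delta dh(\bt)}\ll\delta^{-dk}\prod_{i=1}^k(\Nm\fb_i)^{-(1-\delta)/k}.
\]
Summing over the tuples, we obtain
\[
\fS_k(\Gamma)\ll\delta^{-dk}P_r((1-\delta)/k)^k.
\]
With $\delta=(\log r)^{-2}$, the right side is $e^{(k+o(1))L}$ by~\eqref{eq:P}.

For the lower bound, put $s=r-\operatorname{rank}\Z_\K^*$. Let $\Gamma$ be the group of elements of $\K^*$ which are units outside $\fq_1,\ldots,\fq_s$; its rank is $r$. Give each integral ideal $\fa$ composed of these primes the probability $(\Nm\fa)^{-1/k}/P_s(1/k)$. The exponents of the primes are then independent geometric variables. So $\log\Nm\fa$ has variance
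\[
D^2\ll\sum_{j\le s}(\Nm\fq_j)^{-1/k}(\log\Nm\fq_j)^2\ll L(\log r)^2,
\]
and $D=o(L)$. By Chebyshev's inequality and the finiteness of the class group, there are $X>0$ and a set $\cI$ of probability $\gg1$ whose members lie in one ideal class and satisfy $X\le\Nm\fa\le Xe^{4D}$. In particular,
\begin{equation}\label{eq:I}
\#\cI\gg X^{1/k}P_s(1/k).
\end{equation}

Take an integral ideal $\fc$ of bounded norm in the inverse class. By Dirichlet's unit theorem, for each $\fa\in\cI$ the ideal $\fa\fc$ has a generator $\eta_\fa$ with all conjugates $O((\Nm\fa)^{1/d})$. To a tuple $(\fa_1,\ldots,\fa_k)\in\cI^k$ we attach
\[
\bt=(\eta_{\fa_i}/\eta_{\fa_1})_{i=1}^k\in\Theta\qquad\text{and}\qquad\fd=\gcd(\fa_1,\ldots,\fa_k).
\]
This pair determines the tuple, because $\fa_i=\vartheta_i(\bt)^{-1}\fd$. Also, \eqref{eq:height} gives $e^{dh(\bt)}\ll Xe^{4D}/\Nm\fd$. Summing over the pairs which occur, we get
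\[
\frac{(\#\cI)^k}{Xe^{4D}}\ll\sum_{(\bt,\fd)}\frac{e^{-dh(\bt)}}{\Nm\fd}\ll\fS_k(\Gamma)P_s(1).
\]
Since $\log P_s(1)\ll\log r$, it follows from~\eqref{eq:P} and~\eqref{eq:I} that $\fS_k(\Gamma)\ge e^{(k+o(1))L}$, as required.

\section{Proof of Theorem~\ref{thm:LRS}}

Here the implied constants depend only on $k$. Let $\gamma_1,\ldots,\gamma_k$ be the roots of $f$. They are distinct and nonzero, so there is an invertible algebraic matrix $(b_{il})$ such that
\begin{equation}\label{eq:Binet}
u(j)=\sum_{i=1}^k\sum_{l=1}^ku(l)\,b_{il}\gamma_i^j
\end{equation}
for all $\vu$ and $j$. Let $\Gamma$ be generated by the roots and the nonzero $b_{il}$. Its rank is at most $k^2+k$. We take $\kappa$ and $\cE$ from Lemma~\ref{lem:Centres}, applied with $k^2$ in place of $k$, so that $\#\cE\ll1$.

Put two roots in the same class if their ratio is a root of unity, and let $t$ be the number of classes. Let $D_j\subseteq V_j$ be the space of $\vu\in\Q^k$ for which the part of~\eqref{eq:Binet} belonging to each class vanishes. These $t$ conditions are independent, so $\dim D_j\le k-t$. The ratios of roots have degree at most $k^2$, and so the roots of unity among them have bounded order. Hence $D_j$ depends only on $j$ modulo some $q\ll1$.

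For $R\ge1$, let $\cJ(R)$ be the set of $j\ge1$ for which $V_j$ has a subspace $W\not\subseteq D_j$ with $h(W)\le R$. We claim that
\begin{equation}\label{eq:J}
\#\cJ(R)\ll R.
\end{equation}
Indeed, by~\eqref{eq:det}, such a $W$ has a basis of vectors of height at most $R+O(1)$. One of these vectors, say $\vu$, lies outside $D_j$. Partition the nonzero terms of~\eqref{eq:Binet} into minimal vanishing sums. Since $\vu\notin D_j$, one of the sums involves roots $\gamma_i$ and $\gamma_{i'}$ from different classes. Lemma~\ref{lem:Centres}, with the $u(l)$ as coefficients, gives
\[
h\left(\xi\,\frac{b_{il}}{b_{i'l'}}\left(\frac{\gamma_i}{\gamma_{i'}}\right)^j\right)\ll R
\]
for some $\xi\in\cE$ and some $l,l'$. If $j$ and $j'$ lead to the same $\xi,i,i',l,l'$, then $|j-j'|\,h(\gamma_i/\gamma_{i'})\ll R$. By the theorems of Northcott and Kronecker, $h(\gamma_i/\gamma_{i'})\gg1$. This proves~\eqref{eq:J}.

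If $h(V_j)\le R$, then either $V_j=D_j$ or $j\in\cJ(R)$. So there are $O(R)$ distinct hyperplanes $V_j$ of height at most $R$, and $\fS_f\ll1$ by~\eqref{eq:sigma}. Also $\fS_f\ge\sigma(V_1)=2^{k-1}$.

Now put
\[
\cV=\{V_j:~j\le q\ \text{ or }\ j\in\cJ(2\log U)\},
\]
so that $\#\cV\ll\log U$. Every $D_j$ lies in one of $V_1,\ldots,V_q$. Hence $\cV$ contains all $V_j$ of height at most $2\log U$. Moreover, if an integer vector $\vu\in[-U,U]^k$ lies in $V_j\setminus D_j$, then the line $\Q\vu$ shows that $j\in\cJ(2\log U)$. Therefore
\[
Z_f(U)+1=N\Bigl(\bigcup_{V\in\cV}V,U\Bigr),\qquad\sum_{V\in\cV}\sigma(V)=\fS_f+O(U^{-1}).
\]
For $k=2$ the lines in $\cV$ meet only at the origin, and the result follows from Lemma~\ref{lem:Count}.

For $k\ge3$, Lemma~\ref{lem:Union} gives
\[
Z_f(U)-\fS_fU^{k-1}\ll(1+\Sigma)U^{k-2},\qquad\Sigma=\sum_{W\in\cW}\nu(W)e^{-h(W)}.
\]
If $t=1$, then $V_j=D_j$ for all $j$, so $\#\cV\ll1$ and $\Sigma\ll1$.

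Let $t\ge2$, and let $W\in\cW$ have height at most $R$. Since $\dim W=k-2\ge\dim D_j$, the inclusion $W\subseteq V_j$ forces either $j\in\cJ(R)$ or $W=D_j$. Thus, apart from the spaces $D_j$, there are $O(R^2)$ such $W$, each with $\nu(W)\ll R$. Summing over integers $R\ge1$, we see that these subspaces contribute $O(1)$ to $\Sigma$.

The $O(1)$ spaces $D_j$ can belong to $\cW$ only if $t=2$, and they then contribute $O(\#\cV)=O(\log U)$. So $\Sigma\ll\log U$ in all cases, and $\Sigma\ll1$ if $t\ne2$. The latter includes the case $t=k\ge3$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{BeRo} M. Beck and S. Robins, \emph{Computing the continuous discretely}, 2nd ed., Springer, New York, 2015.

\bibitem{BoGu} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, Cambridge, 2006.

\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

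\bibitem{Dav} H. Davenport, `On a principle of Lipschitz', \emph{J. London Math. Soc.}, \textbf{26} (1951), 179--183; Corrigendum, \textbf{39} (1964), 580.

\bibitem{EST} P. Erd\H os, C. L. Stewart and R. Tijdeman, `Some diophantine equations with many solutions', \emph{Compositio Math.}, \textbf{66} (1988), 37--56.

\bibitem{Ev} J.-H. Evertse, `Points on subvarieties of tori', \emph{A panorama of number theory or the view from Baker's garden}, Cambridge Univ. Press, Cambridge, 2002, 214--230.

\bibitem{EMST} J.-H. Evertse, P. Moree, C. L. Stewart and R. Tijdeman, `Multivariate Diophantine equations with many solutions', \emph{Acta Arith.}, \textbf{107} (2003), 103--125.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, `Linear equations in variables which lie in a multiplicative group', \emph{Ann. of Math.}, \textbf{155} (2002), 807--836.

\bibitem{Kat} Y. R. Katznelson, `Singular matrices and a uniform bound for congruence groups of $\mathrm{SL}_n(\Z)$', \emph{Duke Math. J.}, \textbf{69} (1993), 121--136.

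\bibitem{OPS} A. Ostafe, C. Pomerance and I. E. Shparlinski, `Counting solvable $\cS$-unit equations and linear recurrence sequences with zeros', \emph{Preprint}, 2025, arXiv:2503.03985.

\bibitem{Sch} W. M. Schmidt, `On heights of algebraic subspaces and diophantine approximations', \emph{Ann. of Math.}, \textbf{85} (1967), 430--472.

\bibitem{Shi} V. Shirandami, `Pseudo-effectivity in the Skolem--Mahler--Lech theorem', \emph{Preprint}, 2026, arXiv:2609.32901.

\bibitem{ShSt} I. E. Shparlinski and C. L. Stewart, `Counting solvable $S$-unit equations', \emph{Proc. Amer. Math. Soc.}, \textbf{149} (2021), 5119--5129.

\end{thebibliography}

\end{document}
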